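\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm}
\journal{\quad}
\newcommand{\mf}{\mathbf}
\newcommand{\mm}{\mathrm}
\newcommand{\dM}{\partial_{\bar{\mathbf M}}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{A Short Proof of the Nonlinear Rayleigh--Taylor Instability for
Nonhomogeneous Incompressible Viscous Magnetohydrodynamic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Jiang, Jiang and Wang on the
nonlinear Rayleigh--Taylor instability of three-dimensional nonhomogeneous incompressible
viscous magnetohydrodynamic (MHD) flows without resistivity. One quadratic form provides
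both the fastest growing mode and the sharp bound on linear growth. We then truncate in
frequency the equations for the deviation from this mode. Two energy identities show that
the deviation is quadratically small up to the escape time, so that the existence of the
classical solution and its instability are obtained together. The proof needs no local
well-posedness theorem and no time-differentiated equations. It applies to every constant
steady magnetic field whose vertical component is below the critical number.
\end{abstract}

\begin{keyword}
Incompressible MHD flows \sep Rayleigh--Taylor instability \sep energy method
\sep Friedrichs approximation. \MSC[2020] 35Q35 \sep 76E25.
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{sec:1}

The subject of this article is the Rayleigh--Taylor (RT) instability of a viscous,
incompressible, perfectly conducting fluid of variable density. Under uniform gravity,
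such a fluid obeys the three-dimensional magnetohydrodynamic (MHD) equations
\begin{equation}\label{mhd}
\left\{\begin{array}{l}
\rho_t+\mf v\cdot\nabla\rho=0,\\[1mm]
\rho\mf v_t+\rho\mf v\cdot\nabla\mf v+\nabla p
=(\nabla\times\mf M)\times\mf M+\mu\Delta\mf v-\rho g\mf e_3,\\[1mm]
\mf M_t=\nabla\times(\mf v\times\mf M),\\[1mm]
\mm{div}\,\mf v=\mm{div}\,\mf M=0
\end{array}\right.
\end{equation}
for the density $\rho$, the velocity $\mf v$, the magnetic field $\mf M$ and the pressure
$p$. The viscosity $\mu$ and the gravitational constant $g$ are positive, and
$\mf e_3=(0,0,1)$. The fluid fills $\Omega:=(2\pi L\mathbb T)^2\times\mathbb R$, so all
functions, including the pressure, have period $2\pi L$ in $x_1$ and $x_2$.

Fix a vector $\bar{\mf M}=(\bar M_1,\bar M_2,\bar M_3)\in\mathbb R^3$ and a density
profile $\bar\rho=\bar\rho(x_3)$ with
\begin{equation}\label{profile}
\bar\rho'\in C_0^\infty(\mathbb R),\qquad \inf\bar\rho>0,\qquad
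\bar\rho'(x_3^0)>0\ \mbox{ for some }x_3^0\in\mathbb R.
\end{equation}
Then $(\bar\rho,\mf 0,\bar{\mf M})$ is a steady state, with a pressure $\bar p(x_3)$
given by $\bar p'=-g\bar\rho$. The perturbation
$(\varrho,\mf u,\mf N,q):=(\rho-\bar\rho,\mf v,\mf M-\bar{\mf M},p-\bar p)$ solves
\begin{equation}\label{pert}
\left\{\begin{array}{l}
\varrho_t+\bar\rho'u_3=F,\\[1mm]
\bar\rho\mf u_t-\mu\Delta\mf u-\dM\mf N+g\varrho\mf e_3+\nabla q^*=\mf G,\\[1mm]
\mf N_t-\dM\mf u=\mf H,\\[1mm]
\mm{div}\,\mf u=\mm{div}\,\mf N=0,
\end{array}\right.
\end{equation}
where $\dM:=\bar{\mf M}\cdot\nabla$, $q^*:=q+\bar{\mf M}\cdot\mf N+|\mf N|^2/2$, and
\begin{equation}\label{FGH}
\begin{gathered}
F:=-\mf u\cdot\nabla\varrho,\qquad
\mf G:=\mf N\cdot\nabla\mf N-(\bar\rho+\varrho)\mf u\cdot\nabla\mf u-\varrho\mf u_t,\\
\mf H:=\nabla\times(\mf u\times\mf N)=\mf N\cdot\nabla\mf u-\mf u\cdot\nabla\mf N.
\end{gathered}
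\end{equation}
We write $U:=(\varrho,\mf u,\mf N)$ and require
\begin{equation}\label{data}
U|_{t=0}=U_0,\qquad \lim_{|x_3|\to\infty}U(t,\mf x)=\mf 0.
\end{equation}
The linearized equations are \eqref{pert} with $F$, $\mf G$ and $\mf H$ replaced by zero.

The linear theory of this instability began with Rayleigh \cite{Ray}, and a magnetic
field was included by Kruskal and Schwarzschild \cite{KS}. For inviscid fluids in two
dimensions, nonlinear instability was proved by Hwang and Guo \cite{HG} without a magnetic
field and by Hwang \cite{Hw} with one. The three-dimensional viscous problem
\eqref{pert}--\eqref{data} was settled by Jiang, Jiang and Wang \cite[Theorem 1.1]{JJW}.
Our purpose is to give a much shorter proof of their theorem, in the following slightly
stronger form.

\begin{thm}\label{thm:main}
Let $\bar\rho$ satisfy \eqref{profile}, and suppose that
\begin{equation}\label{Mc}
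|\bar M_3|<M_{\mm c}:=\bigg(\sup_{0\not\equiv\psi\in H^1(\mathbb R)}
\frac{\int_{\mathbb R}g\bar\rho'\psi^2\,\mm dx_3}{\int_{\mathbb R}|\psi'|^2\,\mm dx_3}
\bigg)^{1/2}\in(0,\infty].
\end{equation}
Then there are positive constants $\Lambda$, $\varepsilon$, $m_0$, $\iota$, $K$ and a
triple
$$\bar U_0=(\bar\varrho_0,\bar{\mf u}_0,\bar{\mf N}_0)\in
H^\infty(\Omega):=\cap_{k\geq0}H^k(\Omega),\qquad
\mm{div}\,\bar{\mf u}_0=\mm{div}\,\bar{\mf N}_0=0,$$
with the following property. For every $\delta\in(0,\iota)$, the problem
\eqref{pert}--\eqref{data} with $U_0=\delta\bar U_0$ has a unique classical solution on a
maximal interval $[0,T^{\max})$, the escape time
$T^\delta:=\frac1\Lambda\ln\frac{2\varepsilon}{m_0\delta}$ lies in $(0,T^{\max})$, and
\begin{equation}\label{escape}
\|\varrho(T^\delta)\|_{L^2(\Omega)},\ \ \|(u_1,u_2)(T^\delta)\|_{L^2(\Omega)},\ \
\|u_3(T^\delta)\|_{L^2(\Omega)}\ \geq\varepsilon.
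\end{equation}
If $\bar M_3\neq0$, then also $\|N_3(T^\delta)\|_{L^2(\Omega)}\geq\varepsilon$. Furthermore,
\begin{equation}\label{asymp}
\|U(t)-\delta e^{\Lambda t}\bar U_0\|_{H^5(\Omega)}\leq K\delta^2e^{2\Lambda t}
\quad\mbox{for }0\leq t\leq T^\delta.
\end{equation}
\end{thm}

\begin{rem}\label{rem:class}
A classical solution on $[0,T]$ is a solution with
$$U\in C^0([0,T],H^3\times H^4\times H^3)\cap C^1([0,T],H^2),\qquad
\nabla q\in C^0([0,T],H^2),$$
as are the solutions in \cite{JJW}. Here and below $H^m:=H^m(\Omega)$. Functions in $H^2$
are continuous and vanish as $|x_3|\to\infty$. Thus the equations hold pointwise, and the
condition at infinity in \eqref{data} is automatic.
\end{rem}

\begin{rem}
The theorem of \cite{JJW}, with $\Lambda^*=\Lambda$, consists of the cases
$\bar{\mf M}=M\mf e_1$ with $M\neq0$ and $\bar{\mf M}=M\mf e_3$ with $0<|M|<M_{\mm c}$,
without \eqref{asymp}. Oblique fields are not reached by the method of that paper, see
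\cite[Remark 1.2]{JJW}. In domains of finite height, the threshold is already known to
involve only $\bar M_3$, see \cite{Wang,JJ19}.
\end{rem}

The proof has three steps.
(i) In Section \ref{sec:2} we define $\Lambda$ as the value of $s$ at which a quadratic
form $Q_s$ becomes nonnegative. A null vector of $Q_\Lambda$ gives the growing mode, and
$Q_\Lambda\geq0$ gives an $L^2$-bound for the forced linear equations. This view of the
maximal growth rate comes from the energy principles of Laval, Mercier and Pellat
\cite{LMP} and, for dissipative systems, of Barston \cite{Bar}. As in those works we use
the displacement, that is, we integrate the velocity in time. Differentiating the momentum
equation instead would bring in $\mf G_t$, and with it $\mf u_{tt}$.
(ii) In Section \ref{sec:3} we apply the Friedrichs frequency truncation (used for
non-resistive MHD in \cite{FMRR}, for example) to the error
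$U-\delta e^{\Lambda t}\bar U_0$, leaving the mode itself untouched. This gives an ordinary
differential equation (ODE) with zero initial value. One $H^5$-identity and the
$L^2$-bound control its solution beyond the escape time, uniformly in the truncation.
Combining a sharp bound in a weak norm with an energy inequality in a strong norm is the
idea of the bootstrap method of Guo and Strauss \cite{GS} and of Guo, Hallstrom and Spirn
\cite{GHS}. Estimating the error, rather than the solution, in the strong norm is familiar
from Grenier \cite{Gre}.
(iii) In Section \ref{sec:4} we remove the truncation and read off the theorem.
Uniqueness is an $L^2$-estimate, given in Section \ref{sec:5}.

Let us compare this with the earlier arguments. In \cite{JJW} the modes are found frequency
by frequency from a fourth-order ODE, by the modified variational method and fixed-point
argument of Guo and Tice \cite{GT}. Jiang and Jiang later carried out that method directly
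on vector fields in bounded domains, for the Navier--Stokes equations \cite{JJ14} and for
the linearized MHD equations \cite{JJ15}. Proposition \ref{pro:mode} below is a variant of
their construction in which no fixed point is needed. The main saving, however, is in the
nonlinear part. In \cite{JJW}, and also in the later argument of Jiang \cite{J16} for the
Navier--Stokes equations, this part rests on a local well-posedness theorem, Stokes
estimates, energy estimates for time-differentiated equations, and a comparison of two
stopping times with $T^\delta$. The general Lagrangian framework of \cite{JJZ} involves,
in addition, a correction of the initial data. None of these is needed here. Our argument
does use the fact that $\Omega$ has no boundary, and we make no claim about the boundary
value problems treated in those later papers.

We close the introduction with notation and the standard facts to be used. We set
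$(f,h)_m:=\sum_{|\alpha|\leq m}\int_\Omega\partial^\alpha f\cdot\partial^\alpha h\,\mm d\mf x$
and $\|f\|_m^2:=(f,f)_m$, and $H^m_\sigma$ is the space of divergence-free fields in $H^m$.
In Sections \ref{sec:2}--\ref{sec:4}, the constants $C$ and those implied by $\lesssim$
depend only on $\mu$, $g$, $L$, $\bar\rho$, $\bar{\mf M}$ and the fixed triple $\bar U_0$.
A constant $C_\theta$ may also depend on $\theta$.

The Fourier variable $\xi$ ranges over $(L^{-1}\mathbb Z)^2\times\mathbb R$. Let $\PP$ be
the Leray projection, with symbol $I-\xi\otimes\xi/|\xi|^2$, and let $J_n$ be the cut-off to
$\{|\xi|\leq n\}$. Both are orthogonal projections in every $H^m$, and they commute with
each other and with derivatives. The kernel of $\PP$ in $L^2$ consists of the
square-integrable gradients of horizontally periodic functions. (On fields depending only
on $x_3$ one has $(I-\PP)\mf f=f_3\mf e_3$, the gradient of a primitive of $f_3$; all other
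frequencies satisfy $|\xi|\geq1/L$.) Besides the embedding $H^2\subset L^\infty$ and
Rellich's theorem, we use
\begin{align}
&\|fh\|_m\lesssim\|f\|_j\|h\|_m&&(0\leq m\leq j,\ \ 2\leq j\leq5),\label{product}\\
&\|f\|_5\leq\theta\|f\|_6+C_\theta\|f\|_0&&(\theta>0),\label{interp}\\
&|(\mf u\cdot\nabla f,f)_5|\lesssim\|\mf u\|_5\|f\|_5^2
&&(\mf u\in H^5_\sigma,\ \ f\in H^6).\label{transport}
\end{align}
To see \eqref{transport}, expand $\partial^\alpha(\mf u\cdot\nabla f)$ by Leibniz's rule.
The term $\mf u\cdot\nabla\partial^\alpha f$ is orthogonal to $\partial^\alpha f$. In every
other term, one factor carries at most three derivatives and the other at most five.

\section{Analysis of the linearized problem}\label{sec:2}

For $s\geq0$ and $\mf w\in H^1_\sigma$, let
$$Q_s(\mf w):=s^2\|\sqrt{\bar\rho}\,\mf w\|_0^2+s\mu\|\nabla\mf w\|_0^2+\|\dM\mf w\|_0^2
-g\int_\Omega\bar\rho'w_3^2\,\mm d\mf x.$$

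\subsection{The fastest growing mode}

The condition \eqref{Mc} enters only through the following lemma.

\begin{lem}\label{lem:negative}
There is a field $\mf w\in H^1_\sigma$ with $Q_0(\mf w)<0$.
\end{lem}

\begin{proof}
By \eqref{Mc} and density, some $\psi\in C_0^\infty(\mathbb R)$ satisfies
$\int_{\mathbb R}(\bar M_3^2|\psi'|^2-g\bar\rho'\psi^2)\,\mm dx_3<0$. For
$\mf 0\neq\mf k\in(L^{-1}\mathbb Z)^2\times\{0\}$, the field
$$\mf w:=\psi(x_3)\cos(\mf k\cdot\mf x)\,\mf e_3
-\psi'(x_3)\sin(\mf k\cdot\mf x)\,\mf k/|\mf k|^2$$
is divergence-free, and
$$\frac{Q_0(\mf w)}{2\pi^2L^2}=\int_{\mathbb R}\bigg[
\bar M_3^2\Big(|\psi'|^2+\frac{|\psi''|^2}{|\mf k|^2}\Big)
+(\bar{\mf M}\cdot\mf k)^2\Big(\psi^2+\frac{|\psi'|^2}{|\mf k|^2}\Big)
-g\bar\rho'\psi^2\bigg]\mm dx_3.$$
It suffices to let $|\mf k|\to\infty$ in such a way that $\bar{\mf M}\cdot\mf k\to0$. If
$\bar M_2=0$, which covers both cases of \cite{JJW}, take $\mf k=(0,j,0)/L$ with
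$j\to\infty$. Otherwise, Dirichlet's approximation theorem gives pairs of integers $(j,l)$
with $j\to\infty$ and $j\bar M_1/\bar M_2+l\to0$, and we take $\mf k=(j,l,0)/L$.
\end{proof}

We may therefore define
$$\Lambda:=\sup\{s>0~|~Q_s(\mf w)<0\mbox{ for some }\mf w\in H^1_\sigma\}>0.$$
This number is finite, since $Q_s\geq0$ once $s^2\bar\rho\geq g\bar\rho'$ everywhere.
Letting $s\downarrow\Lambda$, we get
\begin{equation}\label{positive}
Q_\Lambda(\mf w)\geq0\quad\mbox{for all }\mf w\in H^1_\sigma.
\end{equation}

\begin{pro}\label{pro:mode}
There is a triple $\bar U_0=(\bar\varrho_0,\bar{\mf u}_0,\bar{\mf N}_0)\in H^\infty$ such
that $e^{\Lambda t}\bar U_0$ solves the linearized equations. None of $\bar\varrho_0$,
$(\bar u_{01},\bar u_{02})$ and $\bar u_{03}$ vanishes identically. If $\bar M_3\neq0$,
neither does $\bar N_{03}$.
\end{pro}

\begin{proof}
Choose $s_j\to\Lambda$ and $\mf w^j\in H^1_\sigma$ with $Q_{s_j}(\mf w^j)<0$. We may
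normalize so that $g\int_\Omega\bar\rho'(w_3^j)^2\,\mm d\mf x=1$. Then
$$s_j^2\|\sqrt{\bar\rho}\,\mf w^j\|_0^2+s_j\mu\|\nabla\mf w^j\|_0^2+\|\dM\mf w^j\|_0^2<1,$$
so a subsequence converges weakly in $H^1_\sigma$ to some $\bm\phi$. Since $\bar\rho'$ has
compact support, Rellich's theorem gives $g\int_\Omega\bar\rho'\phi_3^2\,\mm d\mf x=1$, and
lower semicontinuity gives $Q_\Lambda(\bm\phi)\leq0$. By \eqref{positive}, $\bm\phi$
minimizes $Q_\Lambda$ on $H^1_\sigma$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
-(\Lambda\mu\Delta+\dM^2)\bm\phi=\PP(g\bar\rho'\phi_3\mf e_3-\Lambda^2\bar\rho\bm\phi).
\end{equation}
The symbol of the operator on the left is at least $\Lambda\mu|\xi|^2$. Hence
$\bm\phi\in H^m$ implies $\bm\phi\in H^{m+2}$, and so $\bm\phi\in H^\infty$. Put
$$\bar U_0:=(-\bar\rho'\phi_3,\ \Lambda\bm\phi,\ \dM\bm\phi).$$
For $e^{\Lambda t}\bar U_0$, the linearized momentum equation is equivalent to \eqref{EL},
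and the other equations are immediate.

The normalization shows that $\bar\rho'\phi_3\not\equiv0$, so $\phi_3\not\equiv0$. If
$\mf b\in\mathbb R^3$ and $b_3\neq0$, then $\mf b\cdot\nabla$ is injective on $H^1$, because
its symbol vanishes only on a null set. Thus
$\partial_1\phi_1+\partial_2\phi_2=-\partial_3\phi_3\not\equiv0$, and
$\dM\phi_3\not\equiv0$ when $\bar M_3\neq0$.
\end{proof}

\subsection{Growth rate of the forced equations}

For $n\geq1$, let $X_n:=J_n(L^2\times H^0_\sigma\times H^0_\sigma)$. This Hilbert space is
contained in $H^\infty$, and all Sobolev norms are equivalent on it. For
$W=(r,\mf w,\mf B)\in C^1([0,T],X_n)$ we consider the system
\begin{equation}\label{trunc}
\left\{\begin{array}{l}
r_t+J_n(\bar\rho'w_3)=J_nF,\\[1mm]
J_n\PP(\bar\rho\mf w_t-\mu\Delta\mf w-\dM\mf B+gr\mf e_3)=J_n\PP\mf G,\\[1mm]
\mf B_t-\dM\mf w=J_n\mf H,\\[1mm]
W(0)=\mf 0.
\end{array}\right.
\end{equation}
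In the next lemma, $(F,\mf G,\mf H)\in C^0([0,T],L^2\times L^2\times H^1)$ is arbitrary.

\begin{lem}\label{lem:growth}
If $W$ solves \eqref{trunc} and $\|F\|_0+\|\mf G\|_0+\|\mf H\|_1\leq Ae^{2\Lambda t}$ on
$[0,T]$ for a constant $A$, then $\|\mf w\|_0\lesssim Ae^{2\Lambda t}$ on $[0,T]$.
\end{lem}

\begin{proof}
Let $\bm\eta:=\int_0^t\mf w\,\mm d\tau$. The first and third equations give
$$r=J_n\Big(-\bar\rho'\eta_3+\int_0^tF\,\mm d\tau\Big),\qquad
\mf B=\dM\bm\eta+J_n\int_0^t\mf H\,\mm d\tau.$$
The second equation therefore becomes
$$J_n\PP(\bar\rho\bm\eta_{tt}-\mu\Delta\bm\eta_t-\dM^2\bm\eta-g\bar\rho'\eta_3\mf e_3)
=J_n\PP\mf f,$$
where $\mf f:=\mf G+\int_0^t(\dM\mf H-gF\mf e_3)\,\mm d\tau$ satisfies
$\|\mf f\|_0\lesssim Ae^{2\Lambda t}$. Substitute $\bm\eta=e^{\Lambda t}\mf z$ and take the
$L^2$-product with $e^{-\Lambda t}\mf z_t$. Since $J_n\PP\mf z_t=\mf z_t$, we obtain
$$\frac12\frac{\mm d}{\mm dt}\Big(\|\sqrt{\bar\rho}\,\mf z_t\|_0^2+Q_\Lambda(\mf z)\Big)
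+2\Lambda\|\sqrt{\bar\rho}\,\mf z_t\|_0^2+\mu\|\nabla\mf z_t\|_0^2
=e^{-\Lambda t}(\mf f,\mf z_t)_0.$$
The right-hand side is at most
$2\Lambda\|\sqrt{\bar\rho}\,\mf z_t\|_0^2+CA^2e^{2\Lambda t}$. We integrate, using
$\mf z(0)=\mf z_t(0)=\mf 0$ and \eqref{positive}, and find
$\|\mf z_t\|_0\lesssim Ae^{\Lambda t}$. A second integration gives
$\|\mf z\|_0\lesssim Ae^{\Lambda t}$. The lemma follows, as
$\mf w=e^{\Lambda t}(\mf z_t+\Lambda\mf z)$.
\end{proof}

\section{Nonlinear energy estimates for the truncated problem}\label{sec:3}

Given $\delta>0$, we set
\begin{equation}\label{ansatz}
a=a(t):=\delta e^{\Lambda t},\qquad U=(\varrho,\mf u,\mf N):=a\bar U_0+W.
\end{equation}
The \emph{truncated problem} is the system \eqref{trunc} for $W$, with $F$, $\mf G$ and
$\mf H$ now computed from $U$ by \eqref{FGH}.

This problem is an ODE in $X_n$. Indeed, $\mf H$ is divergence-free, and the terms
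containing $\mf w_t$ add up to $J_n\PP((\bar\rho+\varrho)\mf w_t)$. On the open set of
$(t,W)$ where $\|\varrho\|_{L^\infty}<\inf\bar\rho$, the operator
$\mf h\mapsto J_n\PP((\bar\rho+\varrho)\mf h)$ is bounded, symmetric and coercive on
$J_nH^0_\sigma$, hence invertible. On that set, $W_t$ is thus a smooth function of $(t,W)$.
This function is bounded on every bounded subset on which
\begin{equation}\label{lower}
\|\varrho\|_{L^\infty}\leq\tfrac12\inf\bar\rho.
\end{equation}
By the Cauchy--Lipschitz theorem, a local solution exists for small $\delta$, and it
continues as long as $W$ stays bounded and \eqref{lower} holds.

In the next two subsections we work on a time interval starting at $0$ on which
\begin{equation}\label{boot}
\|W\|_5\leq a\leq\theta.
\end{equation}
The small number $\theta\in(0,1)$ will be chosen independently of $n$, $\delta$ and the
interval. Note that \eqref{boot} implies $\|U\|_5\lesssim a$, and hence \eqref{lower} if
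$\theta$ is small.

\subsection{Estimate of the velocity error}

Since $\mf u_t=\Lambda a\bar{\mf u}_0+\mf w_t$, the product inequality \eqref{product} gives
\begin{equation}\label{nonlin}
\|F\|_4+\|\mf H\|_4\lesssim a^2,\qquad
\|\mf G\|_m\lesssim a^2+a\|\mf w_t\|_m\quad(0\leq m\leq4).
\end{equation}
All derivatives of $\bar\rho$ are bounded, so Leibniz's rule shows that
$$(\bar\rho\mf w_t,\mf w_t)_m\geq(\inf\bar\rho)\|\mf w_t\|_m^2
-C\|\mf w_t\|_{m-1}\|\mf w_t\|_m,$$
with the convention $\|\cdot\|_{-1}:=0$. The $H^m$-product of \eqref{trunc}$_2$ with
$\mf w_t$ then yields, for $0\leq m\leq4$,
$$\|\mf w_t\|_m\lesssim\|\mf w_t\|_{m-1}+\|\mf w\|_{m+2}+\|W\|_5+a^2+\theta\|\mf w_t\|_m.$$
For small $\theta$ the last term is absorbed, and induction on $m$ gives
\begin{equation}\label{wt}
\|\mf w_t\|_m\lesssim\|\mf w\|_{m+2}+\|W\|_5+a^2\qquad(0\leq m\leq4).
\end{equation}
The case $m=3$, together with \eqref{trunc}$_1$, \eqref{trunc}$_3$ and \eqref{nonlin},
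shows that
\begin{equation}\label{Wt}
\|W_t\|_3\lesssim a.
\end{equation}
In particular $\|\mf G\|_0\lesssim a^2$. Hence Lemma \ref{lem:growth} applies with
$A=C\delta^2$, and
\begin{equation}\label{low}
\|\mf w\|_0\lesssim a^2.
\end{equation}

\subsection{Energy estimate}

Define
$$\mathcal E:=\|r\|_5^2+\|\mf B\|_5^2
+\sum_{|\alpha|\leq5}\|\sqrt{\bar\rho}\,\partial^\alpha\mf w\|_0^2,\qquad
Z:=\|W\|_5+\|\mf w\|_6+a^2.$$
Then $\mathcal E$ is comparable to $\|W\|_5^2$. Using also \eqref{wt} and \eqref{nonlin},
we have
\begin{equation}\label{Z}
Z^2\lesssim\mathcal E+\|\nabla\mf w\|_5^2+a^4,\qquad
\|\mf w_t\|_4\lesssim Z,\qquad \|\mf G\|_4\lesssim a^2+aZ.
\end{equation}

Take the $H^5$-product of \eqref{trunc} with $W$. The projections drop out, and the linear
magnetic terms cancel because $(\dM\mf B,\mf w)_5+(\dM\mf w,\mf B)_5=0$. Thus
\begin{equation}\label{identity}
\tfrac12\mathcal E'+\mu\|\nabla\mf w\|_5^2=I_1+I_2,
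\end{equation}
where
\begin{align*}
I_1&:=-(\bar\rho'w_3,r)_5-g(r,w_3)_5-\sum_{|\alpha|\leq5}
\big(\partial^\alpha(\bar\rho\mf w_t)-\bar\rho\,\partial^\alpha\mf w_t,\
\partial^\alpha\mf w\big)_0,\\
I_2&:=(F,r)_5+(\mf G,\mf w)_5+(\mf H,\mf B)_5.
\end{align*}

Each term of $I_1$ contains a factor $\mf w$ with at most five derivatives. By
\eqref{interp}, \eqref{low} and \eqref{Z},
$$|I_1|\lesssim\|\mf w\|_5\big(\|r\|_5+\|\mf w_t\|_4\big)\lesssim(\theta Z+C_\theta a^2)Z.$$
To bound $I_2$, we insert \eqref{ansatz} into \eqref{FGH} and write
\begin{align*}
F&=-\mf u\cdot\nabla r-a\,\mf u\cdot\nabla\bar\varrho_0,\\
\mf H&=-\mf u\cdot\nabla\mf B+\mf N\cdot\nabla\mf w
+a(\mf N\cdot\nabla\bar{\mf u}_0-\mf u\cdot\nabla\bar{\mf N}_0).
\end{align*}
By \eqref{transport}, the first term in each line contributes at most $CaZ^2$ to $|I_2|$.
By \eqref{product}, the other terms have $H^5$-norm at most $C(aZ+a^2)$. One integration by
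parts gives $|(\mf G,\mf w)_5|\lesssim\|\mf G\|_4\|\mf w\|_6$. Altogether,
$$|I_2|\lesssim(aZ+a^2)Z\leq(\theta Z+a^2)Z.$$

With these bounds, Young's inequality and \eqref{Z}, the identity \eqref{identity} yields
$$\mathcal E'+2\mu\|\nabla\mf w\|_5^2
\leq C\theta\big(\mathcal E+\|\nabla\mf w\|_5^2\big)+C_\theta a^4,$$
where $C$ is independent of $\theta$. We now fix $\theta$ so small that, in addition to
the earlier requirements, $C\theta\leq\min\{\Lambda,\mu\}$. Then
$\mathcal E'\leq\Lambda\mathcal E+C_\theta a^4$ and $\mathcal E(0)=0$, so
$$\mathcal E(t)\leq C_\theta\int_0^te^{\Lambda(t-\tau)}\delta^4e^{4\Lambda\tau}\,\mm d\tau
\leq\frac{C_\theta}{3\Lambda}\,a(t)^4.$$
Thus \eqref{boot} implies
\begin{equation}\label{high}
\|W\|_5\leq Ka^2,
\end{equation}
with $K$ independent of $n$, $\delta$ and the time interval. This leads to the main result
of the section.

\begin{pro}\label{pro:trunc}
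Let $a_0:=\min\{\theta,1/(2K)\}$, $0<\delta<a_0$ and $T:=\Lambda^{-1}\ln(a_0/\delta)$. For
every $n\geq1$, the truncated problem has a solution $W^n\in C^1([0,T],X_n)$, and it
satisfies \eqref{lower}, \eqref{Wt} and \eqref{high} on $[0,T]$.
\end{pro}

\begin{proof}
On $[0,T]$ we have $a\leq a_0\leq\theta$, and $\|W(0)\|_5=0<a(0)$. As long as $t\leq T$ and
$\|W\|_5\leq a$, the estimate \eqref{high} gives $\|W\|_5\leq a/2$. By continuity,
\eqref{boot} holds on the whole part of $[0,T]$ on which the solution exists. There $W$ is
bounded and \eqref{lower} holds, so the solution exists on all of $[0,T]$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:4}

Let $\bar U_0$ be given by Proposition \ref{pro:mode}. Let $m_0>0$ be the smallest of the
$L^2$-norms of $\bar\varrho_0$, $(\bar u_{01},\bar u_{02})$, $\bar u_{03}$ and, if
$\bar M_3\neq0$, $\bar N_{03}$. Put
$$\iota:=\min\Big\{\frac{a_0}2,\frac{m_0}{2K}\Big\},\qquad\varepsilon:=\frac{m_0\iota}2.$$
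Fix $\delta\in(0,\iota)$, and let $T$ and $W^n$ be as in Proposition \ref{pro:trunc}.

\emph{Step 1: Passage to the limit.}
On $[0,T]$, the functions $W^n$ are uniformly bounded in $H^5$ and uniformly Lipschitz in
time with values in $H^3$. By interpolation, they are bounded in $C^{1/2}([0,T],H^4)$. The
theorems of Rellich and Arzel\`a--Ascoli give a subsequence such that
\begin{align*}
&W^n\to W\ \mbox{ in }C^0\big([0,T],H^4(\Omega\cap\{|x_3|<R\})\big)\ \mbox{ for every }R>0,\\
&W^n_t\to W_t\ \mbox{ weakly-* in }L^\infty((0,T),H^3).
\end{align*}
By lower semicontinuity, $W\in C^{1/2}([0,T],H^4)$, and \eqref{lower} and \eqref{high} hold
for the limit at every $t\in[0,T]$. Moreover $W(0)=\mf 0$ and
$\mm{div}\,\mf w=\mm{div}\,\mf B=0$.

In the nonlinear terms \eqref{FGH}, every factor converges locally uniformly except
$\mf u^n_t$, which converges weakly and enters linearly. These terms are bounded in
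$L^2((0,T)\times\Omega)$, so they converge weakly in that space to the corresponding terms
for $U:=a\bar U_0+W$. Since $J_n$ is self-adjoint and tends strongly to the identity, $W$
solves \eqref{trunc} with $J_n$ removed. Adding the linear solution $a\bar U_0$, we see
that $U(0)=\delta\bar U_0$ and that, for almost every $t$, $U$ solves \eqref{pert} with
$\PP$ applied to the second equation.

\emph{Step 2: Regularity.}
We know that $U\in C^0([0,T],H^4)$. The equations then show that $\varrho_t$, $\mf N_t$ and
$\PP((\bar\rho+\varrho)\mf u_t)$ belong to $C^0([0,T],H^2)$. By \eqref{lower}, the operator
$\mf h\mapsto\PP((\bar\rho+\varrho)\mf h)$ is invertible on $H^0_\sigma$, and it depends
continuously on $t$ in the operator norm. Hence $\mf u_t\in C^0([0,T],L^2)$. As $\mf u_t$ is
bounded in $H^3$, interpolation gives $\mf u_t\in C^0([0,T],H^2)$. The field
$$\mf G-\bar\rho\mf u_t+\mu\Delta\mf u+\dM\mf N-g\varrho\mf e_3\in C^0([0,T],H^2)$$
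lies in the kernel of $\PP$, so it is a gradient $\nabla q^*$. This gives a pressure $q$
with $\nabla q\in C^0([0,T],H^2)$, and $U$ is a classical solution on $[0,T]$.

By Lemma \ref{lem:unique} below, any two classical solutions with initial value
$\delta\bar U_0$ agree wherever both are defined. Their union is the unique maximal
classical solution, and $T^{\max}\geq T$.

\emph{Step 3: Instability.}
By our choice of constants, $a(T^\delta)=2\varepsilon/m_0=\iota\in(\delta,a_0)$. Hence
$0<T^\delta<T\leq T^{\max}$, and \eqref{asymp} follows from \eqref{high}. Let $f$ be any of
$\varrho$, $(u_1,u_2)$, $u_3$ and, if $\bar M_3\neq0$, $N_3$. Then
$$\|f(T^\delta)\|_0\geq m_0\iota-\|W(T^\delta)\|_0\geq m_0\iota-K\iota^2
\geq\frac{m_0\iota}2=\varepsilon.$$
This proves Theorem \ref{thm:main}.\hfill$\Box$

\section{Proof of the uniqueness}\label{sec:5}

It remains to prove the lemma used in Step 2. The argument is the usual energy comparison.

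\begin{lem}\label{lem:unique}
If $U_0=(\varrho_0,\mf u_0,\mf N_0)$ satisfies $\inf(\bar\rho+\varrho_0)>0$, then
\eqref{pert}--\eqref{data} has at most one classical solution $U$ on any interval $[0,T]$.
\end{lem}

\begin{proof}
Given two classical solutions, let $(\rho,\mf v,\mf M)$ and
$(\tilde\rho,\tilde{\mf v},\tilde{\mf M})$ be the corresponding solutions of \eqref{mhd}.
In this proof, $(r,\mf w,\mf B)$ denotes the first minus the second, and $P$ the difference
of their total pressures $p+|\mf M|^2/2$. With $D_t:=\partial_t+\mf v\cdot\nabla$, we have
\begin{align*}
D_tr&=-\mf w\cdot\nabla\tilde\rho,\\
\rho D_t\mf w-\mu\Delta\mf w+\nabla P-\mf M\cdot\nabla\mf B
&=\mf B\cdot\nabla\tilde{\mf M}-\rho\,\mf w\cdot\nabla\tilde{\mf v}\\
&\quad-r(\tilde{\mf v}_t+\tilde{\mf v}\cdot\nabla\tilde{\mf v}+g\mf e_3),\\
D_t\mf B-\mf M\cdot\nabla\mf w&=\mf B\cdot\nabla\tilde{\mf v}-\mf w\cdot\nabla\tilde{\mf M}.
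\end{align*}
The right-hand sides are linear in $(r,\mf w,\mf B)$, with coefficients that are bounded by
Remark \ref{rem:class}. Since $D_t\rho=0$ and $\mf v$ is bounded and Lipschitz in $\mf x$,
the density $\rho$ keeps its initial positive lower bound.

Take the $L^2$-products of the three equations with $r$, $\mf w$ and $\mf B$, and add them.
The pressure term vanishes, and the two terms containing $\mf M\cdot\nabla$ cancel because
$\mm{div}\,\mf M=0$. Using $D_t\rho=0$ and $\mm{div}\,\mf v=0$, we obtain
$$\frac{\mm d}{\mm dt}\int_\Omega\big(r^2+\rho|\mf w|^2+|\mf B|^2\big)\mm d\mf x
\leq c\int_\Omega\big(r^2+\rho|\mf w|^2+|\mf B|^2\big)\mm d\mf x,$$
where $c$ depends on the two solutions. The integral vanishes at $t=0$, and hence on
$[0,T]$ by Gronwall's inequality.
\end{proof}

\end{document}
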